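\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\up}{\mathbf{k}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Embedded Harmonic Surfaces of Every Conformal Type]{Embedded Harmonic Surfaces of Finite Total Curvature on Every Compact Riemann Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact Riemann surface, punctured at finitely many suitable points, admits a proper harmonic embedding into $\R^3$ with meromorphic coordinate 1-forms. These surfaces are complete and have finite total Gauss curvature. The number of ends and the total curvature can be bounded in terms of the genus alone, uniformly over the moduli space. Thus embeddedness places no restriction on the underlying compact Riemann surface. As a consequence, every smooth complex projective curve carries three rational functions whose absolute values embed the complement of their zeros and poles.
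\end{abstract}

\maketitle

\section{Introduction}

Complete embedded minimal surfaces of finite total curvature are scarce. The plane and the catenoid are the only ones of genus zero \cite{lr}, the catenoid is the only one with two ends \cite{sch}, and the genus bounds the number of ends \cite{mpr}. One would like to know how much of this rigidity is due to the harmonicity of the coordinate functions, and how much to conformality. The place to ask is the theory of harmonic immersions, begun by Klotz \cite{kl} and taken up by Alarc\'on and L\'opez \cite{al1} and by Connor, Li and Weber \cite{clw1,clw2}.

In this paper, we consider the class of surfaces introduced in \cite{clw1}. Here $X$ is a compact Riemann surface, $Q\subset X$ is finite, and
\[
f=\re\int(\omega_1,\omega_2,\omega_3):X-Q\to\R^3
\]
is an immersion whose 1-forms $\omega_k$ are meromorphic on $X$. If $n_q\ge 1$ is the largest pole order at $q\in Q$, the Gauss-Bonnet formula of \cite{clw1} states that
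\begin{equation}\label{eqn:gb}
\int_{X-Q}K\,dA=2\pi\chi(X-Q)-2\pi\sum_{q\in Q}(n_q-1)\ .
\end{equation}
Many embedded surfaces in this class are known \cite{al1,clw2}, among them surfaces of every genus \cite{co}. They are explicit examples on particular Riemann surfaces. Our objective is to determine all $X$ that occur.

Results valid for every conformal type have been obtained by giving up one of the requirements. Garsia \cite{ga} embeds every compact Riemann surface in $\R^3$ conformally, but not harmonically. Pirola \cite{pi} finds complete minimal surfaces of finite total curvature on every finitely punctured compact Riemann surface, but these are only immersed. Greene and Wu \cite{gw} embed every open Riemann surface properly and harmonically in $\R^5$, and Alarc\'on and L\'opez \cite{al2} do so in $\R^4$, without control of the total curvature.

We will need only the simplest ends of \cite{clw1}, those of type $(0,0,1)$.

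\begin{definition}
A harmonic map $f$ has a \emph{horn} at $q$ if, in a holomorphic coordinate $z$ centered at $q$,
\[
f(z)=m\log\frac1{|z|}+h(z)\ ,
\]
where $h$ is harmonic near $0$ and the vectors $m$, $h_x(0)$, $h_y(0)$ are linearly independent. We call $m$ the \emph{force} and $m/|m|$ the \emph{direction} of the horn.

A \emph{horn embedding} is an injective harmonic immersion $f:X-Q\to\R^3$ that has a horn at every point of $Q$, with pairwise distinct directions.
\end{definition}

A horn embedding is proper, hence complete. Its coordinate 1-forms have at most simple poles, so that the sum in \eqref{eqn:gb} vanishes.

\begin{example}
Let $a\in\C-\R$. A point of the plane is determined by its distances from $0$, $1$ and $a$, and
\[
f(z)=\left(\log|z|,\ \log|z-1|,\ \log|z-a|\right)
\]
is a horn embedding of the sphere with four punctures. Its total curvature is $-4\pi$.
\end{example}

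Our main result is that surfaces like this one exist on every $X$.

\begin{theorem}\label{thm:main}
For all integers $g,p\ge0$ there is a number $n(g,p)$ with the following property. Let $X$ be any compact Riemann surface of genus $g$, and let $P\subset X$ be any set of $p$ points. Then there is a set $Q\supset P$ of at most $n(g,p)$ points and a horn embedding
\[
f:X-Q\to\R^3\ .
\]
In particular, $f$ is a complete, proper harmonic embedding with meromorphic coordinate 1-forms, and
\[
\int_{X-Q}K\,dA=-2\pi(2g-2+|Q|)\ \ge\ -2\pi\left(2g-2+n(g,p)\right)\ .
\]
\end{theorem}

The theorem does not allow us to prescribe $Q$ exactly, and we do not know whether every finitely punctured compact Riemann surface can be embedded if ends of higher order are admitted. The number $n(g,p)$ comes from a compactness argument and is not explicit.

The example generalizes in an algebraic form as well.

\begin{corollary}\label{cor:amoeba}
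Every compact Riemann surface $X$ carries meromorphic functions $F_1,F_2,F_3$ such that $(\log|F_1|,\log|F_2|,\log|F_3|)$ is a proper embedding of the complement of their zeros and poles into $\R^3$.
\end{corollary}

The construction has a mechanical interpretation. Any smooth embedding $f_0:X\to\R^3$ is an elastic membrane in equilibrium under the distributed load $-\Delta f_0$. We replace this load by many small point loads. The resulting map is harmonic away from these points, and each load pulls out a very thin horn. The surface will be embedded if the horns can escape to infinity. This motivates the following definition.

\begin{definition}
Let $f_0:X\to\R^3$ be a smooth embedding. A vector $v$ is \emph{free} at $x\in X$ if it is not tangent to the surface at $f_0(x)$ and the ray $f_0(x)+tv$, $t>0$, does not meet $f_0(X)$.

We call $f_0$ \emph{admissible} if, at every $x\in X$, the vector $-\Delta f_0(x)$ is a linear combination with positive coefficients of one or more vectors that are free at $x$.
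\end{definition}

\begin{theorem}\label{thm:approx}
Let $f_0$ be admissible and $\epsilon>0$. Then there is a horn embedding that is $\epsilon$-close to $f_0$ in $C^1$ outside finitely many discs of total area less than $\epsilon$.
\end{theorem}

Every parametrization of a round sphere is admissible. On the inner side of a handle, however, the load points across the hole and its ray is blocked. This is why we allow combinations: such a load can be split into two that pull through the two openings of the hole.

Two further difficulties arise. First, the number of horns is large and their directions are dictated by $f_0$, so they may run into each other. They are exponentially thin, however, while their axes can be kept polynomially far apart. Second, the number of horns in this construction is not controlled when $X$ degenerates. We will see that a long collar needs no horns at all, because it can be mapped to a thin straight tube.

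Replacing a distributed source by point sources goes back to the proof of Runge's theorem, and Green's functions with many poles play a related role in the doubling constructions of Kapouleas \cite{ka}. Our treatment of collars follows the idea of opening nodes, used by Traizet \cite{tr} for minimal surfaces.

The paper is organized as follows.

In section \ref{sec:free}, we fix notation and make the notion of a free vector quantitative.

In section \ref{sec:model}, we construct an admissible embedding of every compact Riemann surface.

In section \ref{sec:case1}, we treat a fixed Riemann surface and prove Theorem \ref{thm:approx}. The estimate that separates the axes of the horns is carried out in section \ref{sec:skew}.

In section \ref{sec:case2}, we treat degenerating Riemann surfaces and prove Theorem \ref{thm:main}. The embeddedness of the collars is shown in section \ref{sec:collar}.

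Finally, in section \ref{sec:amoeba} we derive Corollary \ref{cor:amoeba}.

\section{Free Vectors --- Notation}\label{sec:free}

We write $\R^3=\C\times\R$ and $\up=(0,0,1)$. The Laplacian $\Delta u=(u_{xx}+u_{yy})\,dx\,dy$ is conformally invariant as a measure. Its density changes by a positive factor under a change of coordinate, so admissibility is well defined.

Fix a smooth conformal metric on $X$, with distance $d$ and area element $dA$. Let $G(x,q)$ be its Green's function, normalized so that
\[
\Delta_xG(x,q)=-2\pi\delta_q+\frac{2\pi}{\area(X)}\,dA\ .
\]
It is smooth off the diagonal, and in a holomorphic chart $G(z,\zeta)+\log|z-\zeta|$ is smooth. Hence, with $d=d(x,q)$,
\begin{equation}\label{eqn:green}
|G|\le C(1+|\log d|),\qquad |\nabla_xG|+|\nabla_qG|\le \frac Cd,\qquad|\nabla_x\nabla_qG|\le \frac C{d^2}\ .
\end{equation}

Let $f_0:X\to\R^3$ be a smooth embedding. We call $(x,e)\in X\times S^2$ a \emph{free pair} if $e$ is free at $x$.

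\begin{lemma}\label{lemma:free}
Let $\mathcal K$ be a compact set of free pairs. There is $c>0$ such that the following holds whenever $\|h-f_0\|_{C^1}\le c$ and $(x,e)$ is within distance $c$ of $\mathcal K$:
\begin{align}
|h(x)+te-h(x')|&\ge c\,(t+d(x,x'))&&\text{for all } x'\in X,\ t\ge0\ ,\label{eqn:free1}\\
|dh(\xi)+te|&\ge c\,(|t|+|\xi|)&&\text{for all } \xi\in T_xX,\ t\in\R\ .\label{eqn:free2}
\end{align}
In particular, the set of free pairs is open.
\end{lemma}

\begin{proof}
The second inequality follows from transversality and compactness. Suppose that the first one fails for $c=1/n$, with data $h_n,x_n,e_n,x_n',t_n$. Then $t_n$ is bounded, and along a subsequence we obtain $f_0(x)+te=f_0(x')$ with $(x,e)\in\mathcal K$. This forces $t=0$ and $x=x'$. Now divide by $t_n+d(x_n,x_n')$ and use that $h_n\to f_0$ in $C^1$. In the limit, $\tau e=df_0(\xi)$ for some $(\tau,\xi)\ne0$, which contradicts transversality.
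\end{proof}

Define $V:X\to\R^3$ by $\Delta f_0=-2\pi V\,dA$. Then $\int_XV\,dA=0$, and for some constant vector $a$,
\begin{equation}\label{eqn:rep}
f_0=a+\int_XG(\cdot,q)V(q)\,dA(q)\ .
\end{equation}

\begin{lemma}\label{lemma:bases}
Let $f_0$ be admissible. There are $c>0$, a compact set $\mathcal K$ of free pairs, and a finite open cover of $X$ with the following property. To each set $U$ of the cover belongs a basis of $\R^3$ of unit vectors $e$ with $U\times\{e\}\subset\mathcal K$, and in this basis all coefficients of $V$ are at least $c$ on $U$.
\end{lemma}

\begin{proof}
All vectors that are free at $x$ point into the unbounded component of $\R^3-f_0(X)$, so they lie in an open half-space, and $V(x)\ne0$. By Carath\'eodory's theorem, $V(x)$ is a positive combination of linearly independent free vectors. If there are fewer than three, replace one of them, $v$, by the two vectors $v\pm w$, where $w$ is small and outside their span. These are free by Lemma \ref{lemma:free}. After at most two such steps we have a basis. It serves in a neighborhood of $x$, and the claim follows by compactness.
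\end{proof}

\section{The Model Surface}\label{sec:model}

In this section, we map $X$ to the boundary of a ball with $g$ vertical holes. For later use we also prescribe the map near finitely many points. Write $S(w)=\sqrt{1-|w|^2}$ for $w\in\C$, $|w|<1$.

\begin{proposition}\label{prop:model}
Let $X$ be a compact Riemann surface and $E\subset X$ a finite set. Suppose that each $y\in E$ comes with a holomorphic coordinate $z$ centered at $y$, a label \emph{upper} or \emph{lower}, and a point $w_y\in\C$ with $1/2<|w_y|<3/4$, the $w_y$ being distinct. Then there is an admissible embedding $f_0$ of $X$ into the closed unit ball such that near $y$,
\[
f_0=\left(w_y+z,\ S(w_y+z)\right)\qquad\text{or}\qquad f_0=\left(w_y+\bar z,\ -S(w_y+\bar z)\right)\ ,
\]
according to whether $y$ is upper or lower.
\end{proposition}

\begin{proof}
Choose disjoint real analytic simple closed curves $\Gamma_1,\dots,\Gamma_g$ in $X-E$ whose complement is connected. For small $0<\eta<1$, they have disjoint annular neighborhoods that avoid $E$, with holomorphic coordinates $s+i\theta$, where $|s|\le2\eta$, $\theta\in\R/2\pi\mathbb Z$, and $\Gamma_i=\{s=0\}$. Choose $c_i\in\C$ and $\rho>0$ so that the discs $|w-c_i|\le\rho e^{2\eta}$ are disjoint and lie in $|w|<1/2$.

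The surface $X-\bigcup\Gamma_i$ is a sphere with $2g$ holes. Map it diffeomorphically onto the unit sphere with the $2g$ caps over the discs $|w-c_i|\le\rho$ removed. We require that this map have the prescribed form near $E$, and that it equal
\[
\left(c_i+\rho e^{|s|+i\theta},\ \pm S(c_i+\rho e^{|s|+i\theta})\right)\qquad\text{for } 0<\pm s\le\eta\ .
\]
This is possible because all prescribed pieces preserve orientation with respect to the outer normal. We define $f_0$ to be this map outside the annuli $|s|\le\eta$, and now define it on each annulus.

We begin with the height. The function $\hat S=S(c_i+\rho e^{s+i\theta})$ is strictly superharmonic and takes values in $[\sqrt3/2,1]$. Choose $M\ge16$ with $M\sin(\eta/2)\ge2$. Let $\beta$ be a smooth, even, convex function with $\beta(t)=|t|$ for $|t|\ge1/8$, and form the regularized minimum
\[
u=\frac{M\sin s+\hat S}2-\beta\left(\frac{M\sin s-\hat S}2\right),\qquad 0\le s\le\eta\ .
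\]
Since $|\beta'|\le1$ and $\beta''\ge0$, we have $\Delta u<0$ for $s>0$. Moreover $0<u\le\hat S$ for $s>0$, $u=\hat S$ for $s\ge\eta/2$, and $u=M\sin s$ as long as $M\sin s\le1/2$. Extend $u$ to be odd in $s$.

Next we define the radius. Choose $\epsilon\in(0,\eta/2)$ with $M\sin\epsilon\le1/4$. Let $b\ge0$ be a smooth even function supported in $[-\epsilon,\epsilon]$, with $b(0)>0$ and $\int b(t)e^{-t}\,dt=1$. Let $r$ be the convolution of $\rho e^{|s|}$ with $b$. Then $r$ is even, $r=\rho e^{|s|}$ for $|s|\ge\epsilon$, and
\[
r''-r=2\rho\, b\ .
\]
In particular $r$ is strictly convex, $r(0)\ge\rho$, and $|r'|\le\rho e^\epsilon$ on $[-\epsilon,\epsilon]$. Put
\[
f_0=\left(c_i+r(s)e^{i\theta},\ u(s,\theta)\right)\qquad\text{for }|s|\le\eta\ .
\]
This yields a smooth embedding of $X$ into the closed unit ball.

It remains to check admissibility. Outside the annuli, $|f_0|=1$ gives $-\Delta f_0\cdot f_0=|df_0|^2>0$. So $-\Delta f_0$ points out of the ball and is free. On an annulus,
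\begin{equation}\label{eqn:load}
-\Delta f_0=2\rho\,b(s)\,(-e^{i\theta},0)-(\Delta u)\,\up\ .
\end{equation}
For $\pm s>0$, the second term is a positive multiple of $\pm\up$. This vector is free, because $r'\ne0$ and the vertical line through the point meets the surface only there and at its mirror image.

The first term is nonzero for $s=0$ and vanishes for $|s|\ge\epsilon$. It therefore suffices to show that the two vectors
\[
v_\pm=\left(-\frac\rho4e^{i\theta},\ \pm1\right)
\]
are free for $|s|\le\epsilon$. Over the disc $|w-c_i|\le r(\epsilon)$, the surface consists only of the band $|s|\le\epsilon$. This is a surface of revolution whose radius, as a function of the height, has derivative at most $\rho e^\epsilon/(M\cos\epsilon)<\rho/4$ in absolute value. Along the ray in direction $v_\pm$, the radius decreases by $\rho/4$ per unit of height. So the ray is transversal and does not meet the profile curve again. It also leaves the slab $|x_3|\le1$ before it has moved horizontally by more than $\rho/2$, so it does not reach the axis inside this slab. Hence $v_\pm$ is free.
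\end{proof}

Observe that all directions within $30^\circ$ of $\up$ are free at an upper point, as they point out of the ball. The same holds for $-\up$ at a lower point.

\section{Case I: A Fixed Riemann Surface}\label{sec:case1}

We prove Theorem \ref{thm:approx} in the following more precise form.

\begin{proposition}\label{prop:fixed}
Let $f_0:X\to\R^3$ be admissible, and let $P$ and $E$ be disjoint finite subsets of $X$. For $y\in E$, let $\Omega_y\subset S^2$ be an open set whose closure consists of directions that are free at $y$. For every small $\delta>0$ there is a horn embedding $f:X-Q\to\R^3$ with $P\subset Q$ such that:
\begin{enumerate}
\item Outside finitely many discs of total area $O(\delta)$, which cover $Q$ and avoid $E$, the map $f$ is $O(\delta^{1/2})$-close to $f_0$ in $C^1$.
\item For $y\in E$ there is an open set $\Omega_y'\subset\Omega_y$ such that the open rays from $f(y)$ with directions in $\Omega_y'$ miss $f(X-Q)$, and $\area(\Omega_y-\Omega_y')\to0$ as $\delta\to0$.
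\end{enumerate}
Moreover, for each such $\delta$, the forces of $f$ can be chosen not to be parallel to any of finitely many given nonzero vectors.
\end{proposition}

In this section and the next, $c$ and $C$ denote positive constants that do not depend on $\delta$.

We first choose the poles and the forces. Take a maximal $\delta$-separated set $\{x_l\}\supset P$, and let $A_l$ be its Voronoi cells. Each $A_l$ contains the ball of radius $\delta/2$ about $x_l$ and lies in the closed ball of radius $\delta$. Choose three points within $\delta/4$ of each $x_l$ so that the resulting set $Q=\{q_1,\dots,q_N\}$ contains $P$, and so that its points have distance at least $\delta/20$ from each other and from $E$. Then $N\le C\delta^{-2}$.

Let $\mathcal K$ be the set from Lemma \ref{lemma:bases}, enlarged by the sets $\{y\}\times\overline{\Omega_y}$. Each cell lies in a set of the cover in that lemma. Expanding in the corresponding basis, we obtain vectors $m_j^0$ with
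\begin{equation}\label{eqn:cell}
\sum_{q_j\in A_l}m_j^0=\int_{A_l}V\,dA,\qquad c\delta^2\le|m_j^0|\le C\delta^2,\qquad\left(q_j,\frac{m_j^0}{|m_j^0|}\right)\in\mathcal K\ .
\end{equation}
These vectors sum to zero. We let the forces vary in the convex set
\[
\mathcal B=\Big\{m=(m_1,\dots,m_N):\ \sum m_j=0,\ |m_j-m_j^0|\le\delta^4\Big\}\ ,
\]
and write $e_j=m_j/|m_j|$. For $m\in\mathcal B$ and with $a$ as in \eqref{eqn:rep}, the map
\[
f=a+\sum_jm_j\,G(\cdot,q_j)
\]
is harmonic on $X-Q$.

Next we split off the horns. Let $z_j$ be a coordinate centered at $q_j$, obtained by translation from a fixed finite atlas. Fix $\kappa>0$ so small that the discs $B_j=\{|z_j|<\kappa\delta\}$ have distance at least $c\delta$ from each other and from $E$. Let $\Lambda\ge0$ be a smooth function on $(0,\infty)$ with $\Lambda(t)=\log(1/t)$ for $t\le1/2$ and $\Lambda(t)=0$ for $t\ge1$. Define $\lambda_j=\Lambda(|z_j|/\kappa\delta)$ on $B_j$ and $\lambda_j=0$ elsewhere, and write
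\begin{equation}\label{eqn:split}
f=h+\sum_jm_j\lambda_j\ .
\end{equation}
The functions $G_j=G(\cdot,q_j)-\lambda_j$ are smooth on $X$, and
\begin{equation}\label{eqn:Gj}
|G_j|\le C\log(1/\delta),\qquad|\nabla G_j|\le C/\delta\ .
\end{equation}
So $h=a+\sum m_jG_j$ is smooth on $X$ and depends affinely on $m$.

\begin{lemma}\label{lemma:C1}
For all $m\in\mathcal B$ we have $\|h-f_0\|_{C^1}\le C\delta\log(1/\delta)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Gj}, replacing $m$ by $m^0$ changes $h$ by at most $CN\delta^4/\delta\le C\delta$ in $C^1$. So assume $m=m^0$. By \eqref{eqn:rep},
\[
h(x)-f_0(x)=\sum_l\Big(\sum_{q_j\in A_l}m_j^0\,G_j(x)-\int_{A_l}G(x,q)V(q)\,dA(q)\Big)\ .
\]
There are boundedly many $l$ with $d(x,x_l)\le10\delta$. By \eqref{eqn:green} and \eqref{eqn:Gj}, each of them contributes at most $C\delta$ to the value and to the gradient.

For the other cells, $G_j=G(\cdot,q_j)$ near $x$, and by \eqref{eqn:cell} we may subtract $G(x,x_l)$ from $G(x,\cdot)$ in both terms. Such a cell then contributes at most $C\delta^3/d(x,x_l)$ to the value and $C\delta^3/d(x,x_l)^2$ to the gradient. Summing over $l$ gives $C\delta$ and $C\delta\log(1/\delta)$, respectively.
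\end{proof}

Consequently, for small $\delta$, the inequalities \eqref{eqn:free1} and \eqref{eqn:free2} hold for $h$ at all pairs $(x,e_j)$ with $x\in B_j$, and at all pairs $(y,e)$ with $y\in E$ and $e\in\Omega_y$.

The axis of the $j$-th horn is the line through $a_j=h(q_j)$ in direction $e_j$. We measure how far two axes are from being coplanar by
\[
D_{ij}(m)=\det(a_i-a_j,\ m_i,\ m_j)\ .
\]
The following lemma is proved in section \ref{sec:skew}.

\begin{lemma}\label{lemma:skew}
For small $\delta$, the set of $m\in\mathcal B$ with $|D_{ij}(m)|\ge\delta^{30}$ for all $i\ne j$ has positive measure in $\mathcal B$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Choose $m$ as in Lemma \ref{lemma:skew}. Forces parallel to given vectors occur only on a set of measure zero, which we avoid. The directions $e_j$ are distinct because $D_{ij}\ne0$. By \eqref{eqn:split} and \eqref{eqn:free2}, $f$ is an immersion with a horn of force $m_j$ at $q_j$. Outside the discs $|z_j|<\delta^{3/2}$, the terms $m_j\lambda_j$ are $O(\delta^{1/2})$ in $C^1$. Together with Lemma \ref{lemma:C1}, this gives (1).

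For $x\in B_j-\{q_j\}$ write $f(x)=h(x)+t(x)e_j$, where $t(x)=|m_j|\lambda_j(x)\ge0$. As $|m_j|\le C\delta^2$, the horns are exponentially thin:
\begin{equation}\label{eqn:thin}
t(x)\ge c\delta\quad\Longrightarrow\quad|h(x)-a_j|\le Ce^{-c'/\delta}\ ,
\end{equation}
where $c'>0$ is again independent of $\delta$.

We now show that $f$ is injective. Suppose that $f(x)=f(x')$. If neither point lies in a disc $B_j$, then $x=x'$ since $h$ is an embedding. If $x\in B_j$ and $x'$ lies in no disc, then $h(x)+t(x)e_j=h(x')$, which contradicts \eqref{eqn:free1}. If both points lie in $B_j$ and $t(x)\ge t(x')$, then $h(x)+(t(x)-t(x'))e_j=h(x')$, so $x=x'$ by \eqref{eqn:free1}.

Finally, let $x\in B_i$ and $x'\in B_j$ with $i\ne j$, so that
\[
h(x)+t(x)e_i=h(x')+t(x')e_j\ .
\]
By \eqref{eqn:free1},
\[
t(x')=|h(x)+t(x)e_i-h(x')|\ge c\,d(x,x')\ge c\delta\ ,
\]
and likewise $t(x)\ge c\delta$. Since $h(x)-h(x')$ lies in the span of $m_i$ and $m_j$, the estimate \eqref{eqn:thin} gives $|D_{ij}|\le Ce^{-c'/\delta}$. For small $\delta$ this contradicts our choice of $m$. Thus $f$ is a horn embedding.

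To prove (2), let $y\in E$ and $e\in\Omega_y$, and note that $f(y)=h(y)$. Suppose that $h(y)+te=f(x)$ with $t>0$. By \eqref{eqn:free1}, $x$ lies in some $B_j$, and as before both $t$ and $t(x)$ are at least $c\delta$. By \eqref{eqn:thin}, the vector $e$ is within $C\delta^{-1}e^{-c'/\delta}$ of a plane through the origin that contains $a_j-h(y)$ and $e_j$. Fix one such plane for each $j$, and remove from $\Omega_y$ the corresponding $N$ closed bands. Their total area is at most $C\delta^{-3}e^{-c'/\delta}$, which tends to zero.
\end{proof}

Propositions \ref{prop:model} and \ref{prop:fixed} prove Theorem \ref{thm:main} for each single Riemann surface, with a number of ends that may depend on it.

\section{Skewness Estimate}\label{sec:skew}

The purpose of this section is to prove Lemma \ref{lemma:skew}. We use the inequality of Brudnyi and Ganzburg \cite{bg}: if $\mathcal B\subset\R^n$ is a convex body, $\mathcal A\subset\mathcal B$ has positive measure, and $D$ is a real polynomial of degree at most $k$, then
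\begin{equation}\label{eqn:bg}
\sup_{\mathcal B}|D|\le\left(\frac{4n|\mathcal B|}{|\mathcal A|}\right)^k\sup_{\mathcal A}|D|\ .
\end{equation}
Our set $\mathcal B$ is a convex body in a space of dimension $n=3N-3\le C\delta^{-2}$, and each $D_{ij}$ is a polynomial of degree at most 3 in $m$.

\begin{lemma}\label{lemma:sup}
For $i\ne j$ and small $\delta$, we have $\sup_{\mathcal B}|D_{ij}|\ge c\delta^9$.
\end{lemma}

\begin{proof}
Let $W$ be the value of $a_i-a_j$ at $m^0$. By \eqref{eqn:free1} with $t=0$, $|W|\ge c\delta$. Choose orthonormal vectors $\xi,\xi'$ with $\det(W,\xi,\xi')=|W|$, and an index $l\ne i,j$. For $0\le s,s'\le\delta^4/2$, add $s\xi$ to $m_i^0$, add $s'\xi'$ to $m_j^0$, and subtract $s\xi+s'\xi'$ from $m_l^0$. This is a family in $\mathcal B$, along which
\[
D_{ij}=\det\left(W+sW_1+s'W_2,\ m_i^0+s\xi,\ m_j^0+s'\xi'\right)\ .
\]
Here $|W_1|,|W_2|\le C\log(1/\delta)$ by \eqref{eqn:Gj}. Therefore
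\[
\frac{\partial^2D_{ij}}{\partial s\,\partial s'}=|W|+O\left(\delta^2\log(1/\delta)\right)\ge c\delta\ .
\]
Integrating over the square shows that $|D_{ij}|\ge c\delta^9$ at one of its corners.
\end{proof}

Now let $\mathcal A_{ij}=\{m\in\mathcal B:|D_{ij}(m)|<\delta^{30}\}$. By \eqref{eqn:bg} and Lemma \ref{lemma:sup},
\[
\frac{|\mathcal A_{ij}|}{|\mathcal B|}\le4n\left(\frac{\delta^{30}}{c\delta^9}\right)^{1/3}\le C\delta^5\ .
\]
There are at most $C\delta^{-4}$ pairs $(i,j)$. So the union of the $\mathcal A_{ij}$ has measure at most $C\delta\,|\mathcal B|$, which proves Lemma \ref{lemma:skew}.

\section{Case II: Degenerating Riemann Surfaces}\label{sec:case2}

To obtain the bound $n(g,p)$, it suffices to prove the following. Indeed, if there were no bound, we could choose $(X_k,P_k)$ requiring more than $k$ ends.

\begin{proposition}\label{prop:sequence}
Let $X_k$ be compact Riemann surfaces of genus $g$, with subsets $P_k$ of $p$ points. Along a subsequence, there are horn embeddings of $X_k-Q_k$ with $P_k\subset Q_k$ and $|Q_k|$ independent of $k$.
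\end{proposition}

Adding points to $P_k$, we may assume that $p\ge3$. We use the compactness of the Deligne-Mumford space \cite{dm}, with its description by plumbing coordinates \cite{wo}, in the following form. After passing to a subsequence, there are
\begin{itemize}
\item compact Riemann surfaces $Y_1,\dots,Y_\mu$, with complex structure $J$ and a set $P$ of marked points,
\item finitely many disjoint pairs $(y,y')$ of further points, called \emph{nodes}, with holomorphic coordinates $z$ and $\zeta$ centered at $y$ and $y'$,
\item complex structures $J_k\to J$, converging smoothly, that agree with $J$ on fixed discs about the points of the nodes,
\item and for each node a sequence $t_k\to0$ of nonzero complex numbers,
\end{itemize}
such that $(X_k,P_k)$ is obtained from $(\bigsqcup Y_v,J_k,P)$ by removing small discs about $y$ and $y'$ and identifying $z\zeta=t_k$. There may be no nodes at all.

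If both points of a node lie on the same $Y_v$, we insert a sphere with coordinate $\xi$ and replace the node by the two nodes $z\xi=t_k^{1/2}$ and $\zeta/\xi=t_k^{1/2}$. This does not change $X_k$. So we may assume that each node has $y\in Y_v$ and $y'\in Y_{v'}$ with $v<v'$. Passing to a further subsequence and rotating $\zeta$, we may also assume that $\arg t_k\to0$.

The nodes will open up into thin tubes, which are embedded by the following lemma. It is proved in section \ref{sec:collar}.

\begin{lemma}\label{lemma:collar}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $t_k\to0$ with $\arg t_k\to0$, and let
\begin{equation}\label{eqn:collar}
f_k(z)=\alpha_k+\sigma_k\frac{\log|z|}{\log|t_k|}+\re\phi_k(z)+\re\psi_k(t_k/z)\ .
\end{equation}
Here $\alpha_k,\sigma_k\in\R^3$, the $\sigma_k$ converge to a non-horizontal vector $\sigma$, and $\phi_k\to\phi$, $\psi_k\to\psi$ are uniformly convergent holomorphic maps from a disc about $0$ to $\C^3$ that vanish at $0$. Let $\Pi:\R^3\to\C$ be the projection along $\sigma$, and assume that for all $z,\zeta\in\C$,
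\begin{equation}\label{eqn:jets}
|\Pi\re(\phi'(0)z)-z|\le\epsilon_0|z|,\qquad|\Pi\re(\psi'(0)\zeta)-\bar\zeta|\le\epsilon_0|\zeta|\ .
\end{equation}
Then there is $r>0$ such that $f_k$ is an injective immersion on $|t_k|/r\le|z|\le r$ for all large $k$.
\end{lemma}

We first construct the limit of the desired embeddings.

\begin{lemma}\label{lemma:spine}
There are horn embeddings $F_v:Y_v-Q_v\to\R^3$, where $\bigcup Q_v$ contains $P$ and avoids the nodes, such that:
\begin{enumerate}
\item The surfaces $F_v(Y_v-Q_v)$ are pairwise disjoint, and all their horns have distinct directions.
\item The segments $[F_v(y),F_{v'}(y')]$, one for each node, are pairwise disjoint and meet the surfaces only at their endpoints.
\item Write $F_v=F_v(y)+\re\phi(z)$ and $F_{v'}=F_{v'}(y')+\re\psi(\zeta)$ near a node, with $\phi(0)=\psi(0)=0$. Then $\sigma=F_{v'}(y')-F_v(y)$ is not horizontal, and \eqref{eqn:jets} holds.
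\end{enumerate}
\end{lemma}

\begin{proof}
Assign to the nodes distinct points $w$ with $1/2<|w|<3/4$. On each $Y_v$, apply Proposition \ref{prop:model}, where the first point $y$ of a node is upper, the second point $y'$ is lower, and $w_y=w_{y'}=w$. Let $\Omega_y$ and $\Omega_{y'}$ be the open caps of radius $30^\circ$ about $\up$ and $-\up$. Proposition \ref{prop:fixed}, applied to one component after the other, yields horn embeddings $\tilde F_v$ such that no force of one is parallel to a force of another.

We will take $F_v=\tilde F_v+Rc_v$, where $R$ is large and $c=(c_1,\dots,c_\mu)$ lies in
\[
\mathcal U=\{c:\ |c_v-v\up|<\epsilon_1\text{ for all }v\}\ .
\]
The parameters are chosen in the order $\epsilon_1$, $\delta$, $c$, $R$. For $v<v'$, the direction $e_{vv'}$ of $c_{v'}-c_v$ is within $O(\epsilon_1)$ of $\up$, and the directions of the corresponding segments converge to $e_{vv'}$ as $R\to\infty$. Hence (3) holds if $\epsilon_1$ and $\delta$ are small and $R$ is large.

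The maps $c\mapsto e_{vv'}$ are submersions. So, for small $\delta$, there is a nonempty open set of $c\in\mathcal U$ with $e_{vv'}\in\Omega_y'$ and $-e_{vv'}\in\Omega_{y'}'$ for all nodes. For such $c$ and large $R$, no segment meets the two surfaces on which it ends, except at its endpoints.

Associate with $Y_v$ the lines through $c_v$ in the directions of its horns, and with a node the line through $c_v$ and $c_{v'}$. We choose $c$ in the above open set so that:
\begin{itemize}
\item Any two of these lines whose sets of indices, $\{v\}$ or $\{v,v'\}$, are disjoint are skew.
\item If $y_1,y_2\in Y_v$ belong to nodes that lead to different components $Y_{v_1}$ and $Y_{v_2}$, then
$\det\big(\tilde F_v(y_1)-\tilde F_v(y_2),\ c_{v_1}-c_v,\ c_{v_2}-c_v\big)\ne0$.
\end{itemize}
Each of these conditions excludes only the zero set of a nonzero polynomial in $c$.

The surfaces and the segments stay within a distance independent of $R$ from their associated lines, dilated by the factor $R$. By the first condition, objects with disjoint sets of indices are disjoint for large $R$. By the second, two segments with exactly one index in common lie on skew lines for large $R$. Finally, consider two segments with the same indices $v,v'$, and project to $\C$ along $e_{vv'}$. Up to a common translation, each of them projects into a disc of radius $O(\epsilon_1+\delta^{1/2})$ about the point $w$ of its node. These discs are disjoint if $\epsilon_1$ and $\delta$ are small.
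\end{proof}

Put $Q=\bigcup Q_v$, and denote the forces by $m_j$. Near each $q_j\in Q$ there are $J_k$-holomorphic coordinates that converge smoothly to a $J$-holomorphic one. After pulling back by diffeomorphisms that fix $Q$ and converge to the identity, we may therefore assume that $J_k=J$ on fixed discs about the points of $Q$. Choose $r_0$ so small that the discs $|z|\le2r_0$ and $|\zeta|\le2r_0$ of all nodes are disjoint from each other and from these discs, and that $J_k=J$ on them. We regard $Q$ as a subset of $X_k$.

\begin{lemma}\label{lemma:plumb}
There are harmonic maps $f_k:X_k-Q\to\R^3$ with the following properties.
\begin{enumerate}
\item $f_k\to F_v$ in $C^1$ on compact subsets of $Y_v$ that avoid $Q$ and the nodes.
\item Near $q_j$ we have $f_k=m_j^k\log(1/|z_j|)+h_j^k$, where $m_j^k\to m_j$ and the harmonic maps $h_j^k$ converge in $C^1$.
\item On the collar $|z|,|\zeta|\le r_0/2$ of each node, $f_k$ has the form \eqref{eqn:collar}, with $\alpha_k\to F_v(y)$ and with the limits $\sigma,\phi,\psi$ of Lemma \ref{lemma:spine}.
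\end{enumerate}
\end{lemma}

\begin{proof}
On the collar $|z|,|\zeta|\le2r_0$ consider the harmonic map
\[
F_v(y)+\sigma\frac{\log|z|}{\log|t_k|}+\re\phi(z)+\re\psi(\zeta)\ .
\]
It converges smoothly to $F_v$ on $r_0\le|z|\le2r_0$, and to $F_{v'}$ on $r_0\le|\zeta|\le2r_0$. Patch it to the maps $F_v$ with fixed cutoff functions on these annuli, and call the result $\Phi_k$.

Let $T_v$ be $Y_v$ with the open discs of radius $r_0/2$ about its node points removed. Apart from the point masses at $Q$, the Laplacian of $\Phi_k$ on $X_k$ is a sum $\sum_v\nu_{k,v}$ of smooth measures. Each $\nu_{k,v}$ is supported in a fixed compact subset of the interior of $T_v$ and tends to zero smoothly.

On each $Y_v$ choose one point of $Q_v$ and a fixed cutoff $\lambda$ of the function $\log(1/|z_j|)$ at this point. The smooth part of $\Delta\lambda$ has integral $2\pi$. So after adding to $\Phi_k$ the product of $\lambda$ with a vector that tends to zero, we may assume that $\int\nu_{k,v}=0$ for every $v$.

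We can now solve $\Delta u_{k,v}=-\nu_{k,v}$ on $X_k$, with $u_{k,v}$ of mean zero on $T_v$. The Poincar\'e inequality on $T_v$ gives
\[
\int_{X_k}|du_{k,v}|^2=\int_{T_v}u_{k,v}\cdot\nu_{k,v}\le C\,\|\nu_{k,v}\|_{L^2(T_v)}\Big(\int_{X_k}|du_{k,v}|^2\Big)^{1/2}
\]
with $C$ independent of $k$. Thus $u_{k,v}\to0$ in $H^1(T_v)$. By interior elliptic estimates, it tends to zero uniformly on the support of $\nu_{k,v}$, and by the maximum principle it does so on all of $X_k$.

Put $f_k=\Phi_k+\sum_vu_{k,v}$. Interior estimates give (1) and (2). On the collar $|z|,|\zeta|\le r_0$, the correction $\sum_vu_{k,v}$ is harmonic, so by Laurent expansion it has the form \eqref{eqn:collar}. Since it tends to zero uniformly, a comparison of Fourier coefficients on the two boundary circles shows that its four ingredients tend to zero, the last two uniformly on the disc of radius $r_0/2$. This gives (3).
\end{proof}

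\begin{proof}[Proof of Proposition \ref{prop:sequence}]
For large $k$, the maps $f_k$ have horns with distinct directions at the points of $Q$. It remains to show that they are injective immersions. Any sequence $x_k\in X_k-Q$ has a subsequence of one of the following three types.
\begin{itemize}
\item[(a)] $x_k$ converges to a point $x\in Y_v$ that belongs neither to $Q$ nor to a node. Then $f_k(x_k)\to F_v(x)$.
\item[(b)] $x_k$ converges to some $q_j$. Then $f_k(x_k)$ tends to infinity, with limit direction $m_j/|m_j|$.
\item[(c)] $x_k$ lies in a collar, both $z(x_k)$ and $\zeta(x_k)$ tend to zero, and $\log|z(x_k)|/\log|t_k|\to\tau\in[0,1]$. Then $f_k(x_k)$ converges to the point $F_v(y)+\tau\sigma$ of the segment.
\end{itemize}
For each type there is a region, independent of the sequence, on which $f_k$ is an injective immersion for large $k$. For (a), it is a fixed neighborhood of $x$, by $C^1$ convergence. For (b), it is a fixed punctured neighborhood of $q_j$, because the projection of $f_k$ along $m_j^k$ converges in $C^1$ to a local diffeomorphism. For (c), it is the collar of Lemma \ref{lemma:collar}. In particular, $f_k$ is an immersion for large $k$.

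Suppose that $f_k(x_k)=f_k(x_k')$ with $x_k\ne x_k'$ for infinitely many $k$. Pass to a subsequence along which both sequences have a type. By (1) and (2) of Lemma \ref{lemma:spine}, they have the same type, and the same point $x$, the same pole $q_j$, or the same collar. So they eventually lie in a common region on which $f_k$ is injective, which is a contradiction.
\end{proof}

This proves the existence statement in Theorem \ref{thm:main}. The value of the total curvature follows from \eqref{eqn:gb}.

\section{Collar Estimate}\label{sec:collar}

In this section, we prove Lemma \ref{lemma:collar}. The idea is that, after a suitable affine rescaling, each band of bounded width is close to a band of a catenoid.

Put $L=-\log|t_k|$, $z=|t_k|^{1/2}e^{s+i\theta}$, $\zeta=t_k/z$, and
\[
\varrho(s)=|z|+|\zeta|=2|t_k|^{1/2}\cosh s\ .
\]
Let $H$ be the projection of $f_k-\alpha_k$ to $\C$ along $\sigma_k$. Let $U$ be the third coordinate of $f_k$, divided by the third coordinate of $\sigma_k/\log|t_k|$, with a suitable constant subtracted. The map $(H,U)$ differs from $f_k$ by an affine transformation.

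As $\arg t_k\to0$, we have $z+\bar\zeta=\varrho\,e^{i\theta}+o(\varrho)$. So by \eqref{eqn:jets}, if $r$ is small and $k$ is large, then on $|z|,|\zeta|\le e^2r$,
\begin{equation}\label{eqn:HU}
|H-\varrho\,e^{i\theta}|\le2\epsilon_0\varrho,\qquad|U-s|\le C_1L\varrho\ .
\end{equation}
The same bounds hold for the first partial derivatives of these differences with respect to $s$ and $\theta$. The constant $C_1$ depends on the data, but not on $r$ or $k$.

We first show that $f_k$ is an injective immersion on each band $|s-s_0|\le2$ whose central circle lies in $|z|,|\zeta|\le r$.

If $\varrho(s_0)\le L^{-2}$, then $L\varrho\to0$ on the band. By \eqref{eqn:HU}, the map $(H/\varrho(s_0),\,U-s_0)$ is $C^1$-close, up to $O(\epsilon_0)+o(1)$ with an absolute constant, to
\[
\left(\frac{\cosh s}{\cosh s_0}\,e^{i\theta},\ s-s_0\right)\ .
\]
As functions of $(s-s_0,\theta)$, these maps and their limits for $s_0\to\pm\infty$ form a compact family of embeddings. So the claim holds if $\epsilon_0$ is below an absolute threshold.

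If $\varrho(s_0)>L^{-2}$, then for large $k$,
\begin{equation}\label{eqn:far}
|s_0|\ge\frac L2-2\log L-\log2\ge\frac L4+2\ .
\end{equation}
Now $H/\varrho(s_0)$ alone is $C^1$-close to one of the embeddings $e^{\pm(s-s_0)+i\theta}$, and the claim follows in the same way.

It remains to show that two points $(s_0,\theta_0)$ and $(s_1,\theta_1)$ with the same image lie in such a band. Equality of $H$ gives $1/2\le\varrho(s_1)/\varrho(s_0)\le2$, and hence $\big||s_1|-|s_0|\big|\le2$. Equality of $U$ then gives
\[
|s_1-s_0|\le3C_1L\,\varrho(s_0)\ .
\]
If $\varrho(s_0)\le L^{-2}$, the right hand side tends to zero. Otherwise \eqref{eqn:far} applies. If $s_0$ and $s_1$ had opposite signs, we would obtain $L/2\le6C_1Lr$, which is false for small $r$. So in both cases $|s_1-s_0|\le2$. This concludes the proof of Lemma \ref{lemma:collar}, and with it the proof of Theorem \ref{thm:main}.

\section{Rational Functions}\label{sec:amoeba}

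This last section proves Corollary \ref{cor:amoeba}. Take the horn embedding $f=a+\sum m_jG(\cdot,q_j)$ from section \ref{sec:case1}, with $\delta$ so small that there are at least $g$ cells. The three forces of each cell form a basis of $\R^3$.

The property of being a horn embedding is open in the poles $q_j$ and the forces $m_j$, subject to $\sum m_j=0$. This follows from the proof of Proposition \ref{prop:sequence}, where now only the types (a) and (b) occur. So we may assume that the forces are rational and, after scaling, that $m_j=(m_j^1,m_j^2,m_j^3)\in\mathbb Z^3$.

The divisors $\mathcal D_\alpha=\sum_jm_j^\alpha q_j$, $\alpha=1,2,3$, have degree zero. Their classes define a holomorphic map
\[
\Theta:X^N\to\operatorname{Jac}(X)^3\ .
\]
The image of $d\Theta$ at $(q_1,\dots,q_N)$ is spanned by the vectors $m_j\otimes\operatorname{ev}(q_j)$, where $\operatorname{ev}(q)$ is the evaluation of holomorphic 1-forms at $q$ in a local coordinate.

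Choose points $x_1,\dots,x_g$ whose evaluations form a basis of the dual space of the holomorphic 1-forms. If the three poles of the $l$-th cell are all placed at $x_l$, for $l=1,\dots,g$, then $d\Theta$ is surjective. Hence $\Theta$ is a submersion on a dense open subset of $X^N$. Torsion points are dense in the Jacobian, so after an arbitrarily small displacement of the poles, all three $\mathcal D_\alpha$ are torsion classes.

By Abel's theorem, there are then an integer $M>0$ and meromorphic functions $F_\alpha$ with divisors $-M\mathcal D_\alpha$. The map
\[
Mf-\left(\log|F_1|,\ \log|F_2|,\ \log|F_3|\right)
\]
is harmonic on all of $X$, hence constant. Since no $m_j$ vanishes, $Q$ is exactly the set of zeros and poles of the $F_\alpha$. This proves the corollary.

\end{document}
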